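\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\h}{\mathcal{H}^1}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\bu}{\mathsf{b}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ta}{\tilde\alpha}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Walls, boundary layers and vortices]{Walls, boundary layers and vortices for potentials with two high--dimensional wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

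\begin{document}

\begin{abstract}
We consider a planar Ginzburg--Landau type energy whose potential vanishes on two compact manifolds of arbitrary topology, with Dirichlet data lying off the wells. Its minimizers can develop boundary layers, walls and point defects simultaneously. Under nondegeneracy assumptions involving no symmetry, we prove that their energy is $F_0/\e+\Lambda\log(1/\e)+O(1)$ and that they converge to harmonic maps with finitely many singularities, coupled across the walls. The coefficient $\Lambda$ is the least total cost of vortices in the bulk, on the walls, and at the points where a wall meets the boundary. For thin nematic films we deduce the convergence to a canonical harmonic map anticipated by Novack, and we show that a wall removes all defects. For another potential, every vortex splits into two halves bound to the wall.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

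This paper is about thin ordered films that can be in either of two phases. In a nematic film, for instance, the molecules may lie in the plane of the film, where they are free to rotate, or stand perpendicular to it. Such a film can contain walls between the phases, layers along its edge, and point defects of the orientation. We determine the energy of the three together, up to a bounded error, and we describe the limits of minimizers.

We work on a smooth bounded domain $\Om\subset\R^2$ with the energy
\[
E_\e(u)=\int_\Om \Big(\frac12|\nabla u|^2+\frac{1}{\e^2}W(u)\Big)dx,\qquad u:\Om\to\R^m,\quad u=g\text{ on }\pa\Om .
\]
The potential $W\ge0$ vanishes on two disjoint compact manifolds $N_-$ and $N_+$, and $g$ takes its values away from them. Let $\p_\pm$ be the distance to $N_\pm$ in the metric with conformal factor $\sqrt{2W}$, and let $\sigma$ be the distance between the wells. To leading order, a minimizer divides $\Om$ into phases $\Om_\pm$ separated by a wall $\Gamma$, and $\e E_\e$ is close to
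\begin{equation}\label{F0}
F_0=\sigma\,\h(\Gamma)+\sum_\pm\int_{\pa\Om\cap\pa\Om_\pm}\p_\pm(g)\,d\h .
\end{equation}
Novack \cite{novack}, building on \cite{ambrosio}, proved such a $\Gamma$--convergence theorem for Landau--de Gennes films. In the manner of \cite{ks}, he also constructed local minimizers with a straight wall meeting $\pa\Om$ at Young's angle. For minimizers without a wall he found a logarithmic vortex term, referring to \cite{as3} for the details of the lower bound. He left open the convergence of these minimizers and the location of their defects.

The functional $F_0$ does not see where $u$ lies within a well. When a wall is present, it therefore says nothing about the orientation or its defects. These cannot be studied in each phase separately, because the values on the two sides of the wall must form a \emph{minimal pair}, that is, they must be the endpoints of a least--energy connection between the wells. This constraint produces two kinds of defects besides the usual vortices. A minimal pair may jump at a point of the wall. Also, at a \emph{contact point}, where the wall meets $\pa\Om$, the values selected by the two boundary layers need not form a minimal pair. Each kind of defect has a logarithmic cost, and we denote by $\Lambda$ the least total cost compatible with the data; see \eqref{Lambda}. Our first theorem, whose hypotheses (H1)--(H4) are given in Section \ref{pre}, is:

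\begin{theorem}\label{A}
Let $u_\e$ be minimizers, or local minimizers in the sense of \eqref{almost}, whose phases converge to $(\Om_-,\Om_+)$. Then
\[
E_\e(u_\e)=\frac{F_0}{\e}+\Lambda\log\frac1\e+O(1).
\]
\end{theorem}

No symmetry of $W$ is assumed, and the topology of the wells is arbitrary. Because of the contact points, $\Lambda$ can be positive even if both wells are simply connected.

Earlier results of this precision treat either vortices or walls. For a connected well and data on the well, the theory goes back to Bethuel, Brezis and H\'elein \cite{bbh}. It was extended to nematics in \cite{bpp,canevari}, and to arbitrary manifolds by Monteil, Rodiac and Van Schaftingen \cite{mrv}; see \cite{cfw} for higher dimensions. Andr\'e and Shafrir \cite{as1,as2,as3} added a boundary layer when the well is a closed curve in $\R^2$. Two manifolds of wells were introduced by Rubinstein, Sternberg and Keller \cite{rsk}. For these, Lin, Pan and Wang \cite{lpw} obtained an expansion $F_0/\e+D+o(1)$ in every dimension and derived the minimal pair condition; see also \cite{lw}. They assume that $W$ is a function of the distance to the wells, that the data are well prepared, and that the limit problem has a competitor of finite energy. In the plane, the last assumption excludes all defects. Walls and vortices do appear together in the work of Aftalion and Sandier \cite{aftalion} on rotating condensates. There the wall energy is localized up to an error $O(\log\frac1\e)$, which is the size of the term we wish to identify. Fractional vortices on a fixed boundary or at a fixed corner are studied in \cite{ik,hm}.

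The bounded error in Theorem \ref{A} gives compactness.

\begin{theorem}\label{Bv}
A subsequence of $u_\e$ converges to a map $v_*$ which is a harmonic map into $N_\pm$ on $\Om_\pm$, away from finitely many points. Its traces on $\Gamma$ form minimal pairs, and the costs of its singularities add up to $\Lambda$.
\end{theorem}

The main difficulty is to remove the term $F_0/\e$ with a bounded error while keeping the whole Dirichlet energy of the orientation. We subtract a calibration, as in the relative entropy method of \cite{fls,ll}. Near a contact point, however, the tail of the wall and the tail of the boundary layer can take the same values while varying in different directions. We separate them by a threshold which decays exponentially with the distance to $\pa\Om$. The excess energy then splits into a bulk part and a remainder $Y$. Using $Y$, we straighten the actual wall, whose position is known only to order $\sqrt\e$, and we grow discs as in \cite{sandier,jerrard,mrv}. All the losses in this process amount to $C\log(2+Y)$, which $Y$ itself absorbs.

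For the films of \cite{novack} the hypotheses on $W$ and $g$ can be checked by hand.

\begin{theorem}\label{Cv}
In the setting of \cite[Theorem 1.3]{novack}, with smooth data, minimizers of the three--dimensional film energy converge along subsequences to a canonical harmonic map, whose half--integer defects minimize the renormalized energy. Local minimizers with a nondegenerate wall converge to a map without defects, whatever the degree of the data.
\end{theorem}

We do not identify the bounded term in Theorem \ref{A}, and we do not treat triple junctions. The natural boundary condition for $v_*$ on the wall is derived only for potentials with symmetry.

The hypotheses and the definition of $\Lambda$ are in Section \ref{pre}. Section \ref{dev} contains the proof of Theorem \ref{A}. The precise forms of Theorems \ref{Bv} and \ref{Cv} are stated and proved in Sections \ref{conv} and \ref{films}. In Section \ref{example} we give a polynomial potential for which all vortices lie on the wall. Two preliminary lemmas are proved in the appendix.

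\section{Notation and Preliminaries}\label{pre}

We write $e_\e(u)$ for the integrand of $E_\e$. The letters $C,c$ denote positive constants independent of $\e$. Our first assumption is:

\smallskip
\noindent(H1) \emph{The zero set of $W\in C^\infty(\R^m;[0,\infty))$ consists of two disjoint, compact, connected submanifolds $N_\pm$ without boundary, possibly points. The Hessian of $W$ is positive definite on their normal spaces, and $p\cdot\nabla W(p)\ge c|p|^2$ for large $|p|$.}
\smallskip

Let $d_W(p,q)$ be the infimum of the \emph{length} $\int\sqrt{2W(\gamma)}|\gamma'|$ over paths from $p$ to $q$, and put
\[
\p_\pm=d_W(\cdot,N_\pm),\qquad \Phi=\min(\p_-,\p_+),\qquad \sigma=d_W(N_-,N_+).
\]

\begin{lemma}\label{agmon}
For small $\delta_0>0$, the function $\p_\pm$ is smooth and comparable to $W$ near the closure of $U_\pm=\{\p_\pm<2\delta_0\}$, and $|\nabla\p_\pm|^2=2W$ there. The flow of $-\nabla\p_\pm$ converges exponentially to a smooth retraction $\pi_\pm$ onto $N_\pm$, and
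\[
D\pi_\pm\nabla\p_\pm=0,\qquad \|D\pi_\pm\|\le1+C\sqrt{\p_\pm}.
\]
\end{lemma}

In particular, $\Phi\le CW$ on bounded sets. A \emph{minimal connection} is a path $\gamma:\R\to\R^m$ from $N_-$ to $N_+$ with $\int\frac12|\gamma'|^2+W(\gamma)=\sigma$. A \emph{minimal half--connection} from $p$ to $N_\pm$ is defined likewise on $[0,\infty)$, with energy $\p_\pm(p)$. These paths solve $\gamma''=\nabla W(\gamma)$, and their tails follow the flow of Lemma \ref{agmon}. Let $M\subset N_-\times N_+$ be the set of pairs of endpoints of minimal connections. Lipschitz dependence of a path on a parameter refers to the supremum norm.

\smallskip
\noindent(H2) \emph{The set $M$ is a finite disjoint union of compact submanifolds without boundary. Locally on $M$, a minimal connection can be chosen as a Lipschitz function of its endpoints. For every small $\delta_0$ there are $C$ and $\kappa\ge2$ such that}
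\begin{equation}\label{H2}
\dist\big((\pi_-p,\pi_+q),M\big)^\kappa\le C\big(d_W(p,q)+2\delta_0-\sigma\big)\quad\text{if }\p_-(p)=\p_+(q)=\delta_0 .
\end{equation}

The wall $\Gamma$ is a finite union of disjoint closed segments which cross $\Om$ and meet $\pa\Om$ only at their endpoints, transversally. It divides $\Om$ into open sets $\Om_-$ and $\Om_+$, lying on opposite sides of each segment. We allow $\Gamma=\emptyset$. At a contact point, $\theta_\pm$ denotes the angle of $\Om_\pm$. Let $g\in C^\infty(\pa\Om;\R^m)$ satisfy $W(g)>0$, and set $\alpha_\pm=\p_\pm\circ g$.

\smallskip
\noindent(H3) \emph{For $x$ in a neighborhood of $\pa\Om\cap\pa\Om_\pm$ in $\pa\Om$, we have $\alpha_\pm<\alpha_\mp+\sigma$, and there is a Lipschitz map $x\mapsto g_\pm(x)\in N_\pm$ with the following properties. Locally, a minimal half--connection from $g(x)$ to $g_\pm(x)$ can be chosen as a Lipschitz function of $x$. For every small $\delta_0$ there are $C$ and $\kappa\ge2$ such that}
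\begin{equation}\label{H3}
|\pi_\pm q-g_\pm(x)|^\kappa\le C\big(d_W(g(x),q)+\delta_0-\alpha_\pm(x)\big)\quad\text{if }\p_\pm(q)=\delta_0 .
\end{equation}

\noindent(H4) \emph{The functions $\alpha_\pm$ are $C^1$ near the contact points. As a function of the endpoints of the segments, the energy \eqref{F0} has a critical point at $\Gamma$ with positive definite Hessian.}
\smallskip

From now on $F_0$ denotes the value of \eqref{F0} for this partition.

\begin{remark}
The strict inequality in \textup{(H3)} excludes wetting of the boundary by the other phase, as in \cite[Section 5]{novack}. The bounds \eqref{H2} and \eqref{H3} say that a nearly shortest path has nearly optimal endpoints. They require neither uniqueness nor nondegeneracy of the profiles, and \eqref{H2} is empty when $M=N_-\times N_+$. If the geodesics from $g(x)$ avoid the cut locus of $N_\pm$, then $\p_\pm$ and $\pi_\pm$ are smooth near them, and nearby paths satisfy $|(\pi_\pm\gamma)'|^2\le C|\gamma'|(\sqrt{2W}|\gamma'|+(\p_\pm\gamma)')$. This gives \eqref{H3} with $\kappa=2$.
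\end{remark}

Next we define $\Lambda$. A \emph{link} at a point $a$ is:
\begin{enumerate}[(i)]
\item for $a\in\Om_\pm$, a loop in $N_\pm$ parametrized on $[0,2\pi]$;
\item for $a\in\Gamma\cap\Om$, a pair of paths $[0,\pi]\to N_\pm$ which starts in $M$ and ends in $M$;
\item for a contact point, a pair of paths $[0,\theta_\pm]\to N_\pm$ which starts in $M$ and ends at $(g_-(a),g_+(a))$.
\end{enumerate}
The \emph{cost} of a link is the infimum of $\frac12\int|\gamma'|^2$, summed over its paths, in its homotopy class of links. Uniformly close links are homotopic, since $N_\pm$ and $M$ are manifolds. By the Arzel\`a--Ascoli theorem, each class contains a minimizer, which consists of geodesics, and only finitely many classes have cost below a given bound.

A \emph{configuration} consists of a finite set $A$, made of the contact points and of points of $\Om$, and of continuous maps $v_\pm:\overline\Om_\pm\setminus A\to N_\pm$ such that
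\begin{equation}\label{constraints}
v_\pm=g_\pm\ \text{ on }\pa\Om\cap\pa\Om_\pm,\qquad (v_-,v_+)\in M\ \text{ on }\Gamma .
\end{equation}
Configurations exist because $N_\pm$ are connected. Restriction to a small circle about $a\in A$ defines a class of links; at a contact point the two paths are continued along $\pa\Om$ by $g_\pm$. We set
\begin{equation}\label{Lambda}
\Lambda=\min_{\text{configurations}}\ \sum_{a\in A}\text{cost of the link at }a .
\end{equation}
The minimum is attained by the finiteness just noted. If $\Om=\Om_+$, then $\Lambda$ is the singular energy of $g_+$ in the sense of \cite{mrv}.

To describe local minimizers, let $\D(u)=\sum_\pm\int_{\Om_\pm}\p_\pm(u)$, and let $H^1_g$ be the set of $H^1$ maps with trace $g$. We call $u_\e\in H^1_g$ \emph{almost minimizing} if $\D(u_\e)\to0$ and, for some fixed $\D_0>0$,
\begin{equation}\label{almost}
E_\e(u_\e)\le\inf\{E_\e(u):u\in H^1_g,\ \D(u)\le\D_0\}+o(1).
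\end{equation}
If the term $o(1)$ is zero, we call $u_\e$ \emph{minimizing}. Global minimizers are minimizing when $(\Om_-,\Om_+)$ is the unique minimizer of \eqref{F0}. When it is an isolated local minimizer, the argument of \cite[Section 4]{novack} yields a minimizing family, the recovery sequence being supplied by our upper bound.

Finally, we introduce the calibrations. Let $\chi_*$ be the indicator of $\Om_+$, and put
\[
\psi=\min(\p_-,\tfrac\sigma2)+\tfrac\sigma2-\min(\p_+,\tfrac\sigma2),\qquad
\chi_\ell=\min\Big(1,\frac{(\psi-\ell)_+}{\sigma-2\ell}\Big).
\]
The function $\psi$ is $1$--Lipschitz for $d_W$. It equals $\p_-$ near $N_-$ and $\sigma-\p_+$ near $N_+$. Fix $c_0>0$ so small that $\ta_\pm=\min(\alpha_\pm,\alpha_\mp+\sigma-c_0)$ equals $\alpha_\pm$ near $\pa\Om\cap\pa\Om_\pm$. Then $|\ta_+-\ta_-|\le\sigma-c_0$. The function
\[
D(x,p)=\max_\pm\big(\ta_\pm(x)-\p_\pm(p)\big),\qquad x\in\pa\Om,
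\]
is $1$--Lipschitz in $p$ for $d_W$, and $D(x,g(x))=0$. We fix $\delta_0<\sigma/4$ so small that $\Phi(g)>2\delta_0$ and $D=\ta_\pm-\p_\pm$ on $U_\pm$. Let $\nu$ be the inner unit normal of $\pa\Om$.

\begin{lemma}\label{cal}
There is a smooth field $\xi:\overline\Om\to\R^2$, equal on $\Gamma$ to the unit normal pointing into $\Om_+$, such that $\dv\xi=0$ near $\Gamma$, $|\xi|\le1-c\dist(\cdot,\Gamma)^2$, and
\[
f:=\ta_+-\ta_--\sigma\,\xi\cdot\nu\quad\text{satisfies}\quad \pm f\le0\ \text{ on }\pa\Om\cap\pa\Om_\pm .
\]
\end{lemma}

By the divergence theorem,
\begin{equation}\label{F0cal}
F_0=\int_{\pa\Om}(\ta_-+f\chi_*)\,d\h-\sigma\int_\Om\chi_*\dv\xi .
\end{equation}

On a tube around each segment we choose smooth coordinates $(s,t)\in[0,L]\times[-2\tau,2\tau]$. We require that $\pm t>0$ in $\Om_\pm$, and that the distance to $\pa\Om$ equal $s$ near one end and $L-s$ near the other. The curves $s=\text{const}$ are called \emph{columns}. We take $\tau$ so small that $\dv\xi=0$ and $\xi\cdot\pa_t\ge c$ in the tube. Let $d$ be a smooth nondecreasing function of $\dist(\cdot,\pa\Om)$, equal to this distance near $\pa\Om$ and constant outside a thin collar, with $|\nabla d|\le1$. Then $d$ is constant on every column. We extend $\nu$ by $\nabla d$. With a cutoff $0\le\zeta(t)\le1$, equal to $1$ for $|t|\le\tau$ and supported in $|t|<2\tau$, we set
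\[
V=\frac{\zeta(t)}{\xi\cdot\pa_t}\,\pa_t .
\]
The tubes are disjoint and are treated in the same way, so we write as if there were only one. If $\Gamma=\emptyset$, we put $V=0$ and $\dist(\cdot,\Gamma)=1$, and omit all statements about columns.

\section{Proof of the Asymptotic Development}\label{dev}

The precise form of Theorem \ref{A} is the following.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)}. Every almost minimizing family satisfies
\[
E_\e(u_\e)=\frac{F_0}\e+\Lambda\log\frac1\e+O(1).
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Take an optimal configuration $(A,v)$ and write $r=\dist(\cdot,A)$. After a homotopy and smoothing, $v$ is locally Lipschitz off $A$, and near each $a\in A$ it is the homogeneous extension of a minimizing link. At a contact point we use coordinates which straighten the two sectors and are isometric at $a$, and we match $g_\pm$ by a correction of size $O(r)$ with bounded gradient. Thus
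\[
|\nabla v|\le \frac Cr,\qquad \frac12\int_{\{r>\e\}}|\nabla v|^2\le\Lambda\log\frac1\e+C,
\]
where gradients are taken within each phase. The traces of $v$ on $\pa\Om_\pm\setminus A$ have bounded derivatives.

We add finitely many points of $\Gamma\cup\pa\Om$ to $A$, so that (H2) and (H3) give a Lipschitz choice of profiles on each remaining arc. We cut each connection in two at time $0$. Every $y\in\pa\Om_\pm\setminus A$ then carries a path $\gamma_y:[0,\infty)\to\R^m$ which converges exponentially to $v_\pm(y)$, and the energies of these paths integrate to $F_0$. Let $x\in\Om_\pm$ lie on the normal at $y$, at distance $t<cr(y)$. For small $c$ these normal segments are disjoint. We set
\[
u(x)=v(x)+\zeta\Big(\frac{2\tau t}{c\,r(y)}\Big)\big(\gamma_y(t/\e)-v(y)\big),
\]
and $u=v$ elsewhere. This map is continuous across $\Gamma$ and equals $g$ on $\pa\Om$.

Put $\Delta=v(x)-v(y)=O(t/r)$. We expand the function $p\mapsto W(p+\gamma_y-v(y))-W(p)$ at $v(y)$ and use that $W$ and $\nabla W$ vanish on the wells. Where the cutoff equals $1$, this gives
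\[
W(u)=W(\gamma_y)+\nabla W(\gamma_y)\cdot\Delta+O(e^{-ct/\e}|\Delta|^2).
\]
Since $\gamma_y''=\nabla W(\gamma_y)$, it follows that
\[
e_\e(u)=\frac{\frac12|\gamma_y'|^2+W(\gamma_y)}{\e^2}+\frac12|\nabla v|^2+\frac1\e\pa_t(\gamma_y'\cdot\Delta)+O\Big(\frac{e^{-ct/\e}}{r^2}+\frac1r\Big).
\]
We integrate in $t$, noting that $\Delta=0$ at $t=0$ and that the Jacobian is $1+O(t)$. For $r\ge c\e$, the last two terms, the Jacobian and the cutoff contribute
\[
O\big(1+\e r^{-2}+\e^{-1}e^{-cr/\e}\big),
\]
whose integral in $y$ is bounded. In $\{r<\e\}$ we replace $u$ by an extension with Lipschitz constant $C/\e$ and trace $g$, at bounded cost. Then $E_\e(u)\le F_0/\e+\Lambda\log\frac1\e+C$ and $\D(u)\to0$. The upper bound follows from \eqref{almost}.
\end{proof}

\begin{proof}[Proof of the lower bound]
There are six steps. Steps 2 and 3 remove the leading term, Steps 4 and 5 produce a map into the wells, and Step 6 estimates its energy.

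\smallskip
\emph{Step 1: a gradient bound.} We regularize as in \cite{ab}. Let $u'$ be the radial truncation of $u_\e$ to a large fixed ball, and let $u$ minimize $E_\e(u)+\e^{-2}\|u-u'\|_{L^2}^2$ in $H^1_g$. By (H1), truncation lowers both terms, so $u$ is bounded. Its equation gives $|\Delta u|\le C\e^{-2}$. Hence $u\in C^1(\overline\Om)$ and
\begin{equation}\label{lip}
|u|+\e|\nabla u|\le C .
\end{equation}
We have $E_\e(u)+\e^{-2}\|u-u'\|_{L^2}^2\le E_\e(u_\e)\le C/\e$. Therefore $u-u_\e\to0$ in $L^2$, and the new family is again almost minimizing. If $u_\e$ is minimizing, then $u=u_\e$. We work with $u$ from now on.

\smallskip
\emph{Step 2: the excess.} Let $\delta\in(0,\delta_0/2)$ and $K\ge1$ be parameters. Until they are fixed at the end of Step 3, we indicate when constants depend on them. Choose $d_*\in(K\e,2K\e)$ such that
\begin{equation}\label{dstar}
\h\{d=d_*,\ \Phi(u)>\delta\}\le\frac1{K\e}\big|\{K\e<d<2K\e,\ \Phi(u)>\delta\}\big|,
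\end{equation}
and define on $\{d\ge d_*\}$ the threshold
\[
\ell=\delta\exp\big(-\sqrt\delta\,(d-d_*)/\e\big).
\]
Let $\hat x$ be the point of $\pa\Om$ nearest to $x$. We define $\eta(x)\in\R^2$ and $G(x)\in\R^m$ as follows:
\[
\begin{array}{lll}
\text{on }\{d<d_*\}: & \eta=\nu, & G\cdot\pa_\nu u=\pa_\nu[D(\hat x,u)];\\
\text{on }\{d>d_*,\ \Phi(u)\le\ell\}: & \eta=-\nu, & G=\nabla\Phi(u);\\
\text{on }\{d>d_*,\ \Phi(u)>\ell\}: & \eta=\xi, & G\cdot\nabla u=\nabla[\psi(u)].
\end{array}
\]
Where $u\in U_\pm$, the vector $G$ is the gradient of the function in question. Elsewhere, each directional derivative of the composition is bounded by $\sqrt{2W(u)}$ times the corresponding derivative of $u$, and we take the solution $G$ of least norm. In all cases $|G|^2\le2W(u)$. The \emph{excess} is
\[
\ex=e_\e(u)-\frac1\e G\cdot\pa_\eta u=\frac12|R|^2+\frac{W(u)-\frac12|\eta|^2|G|^2}{\e^2},\qquad R=\nabla u-\frac1\e G\otimes\eta .
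\]
Where $d>d_*$ and $u\in U_\pm$, let $\bu=\frac12|PR|^2=\frac12|P\nabla u|^2$, with $P$ the orthogonal projection onto $\nabla\Phi(u)^\perp$. Elsewhere let $\bu=0$. Put $\y=\ex-\bu\ge0$ and $Y_0=\int_\Om\y$. Then
\begin{equation}\label{basic}
|G\cdot R|^2\le2|G|^2\y,\qquad (1-|\eta|^2)W\le W-\tfrac12|\eta|^2|G|^2\le\e^2\y .
\end{equation}
Where $u\in U_\pm$, Lemma \ref{agmon} gives
\begin{equation}\label{proj}
|\nabla\pi_\pm(u)|\le C\sqrt{\ex},\qquad\text{and}\qquad |\nabla\pi_\pm(u)|\le\big(1+C\sqrt{\Phi(u)}\big)\sqrt{2\bu}\quad\text{if }d>d_* .
\end{equation}
Here and below, $\nabla\pi_\pm(u)$ and $\nabla\psi(u)$ are gradients of the compositions.

On $\{d>d_*,\ \Phi(u)>\ell\}$ we have $\nabla\psi(u)=G\cdot R+\e^{-1}|G|^2\xi$. By \eqref{basic}, Lemma \ref{cal} and Young's inequality, on this set
\begin{gather}
\dist(\cdot,\Gamma)^2\,W\le C\e^2\y,\qquad |\nabla\psi(u)|\le C\big(\e\y+W/\e\big),\label{slack}\\
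\e^{-2}W\le C\y+\e^{-1}V\cdot\nabla\psi(u).\label{star}
\end{gather}
Indeed $\e^{-1}V\cdot\nabla\psi(u)\ge\frac12\e^{-2}\zeta|G|^2-C\y\ge\e^{-2}\zeta W-C\y$, and $(1-\zeta)W$ is controlled by \eqref{slack}.

Let $0\le\omega(r,d)\le1$ vanish unless $\ell<r<\sigma-\ell$. We multiply \eqref{star} by $\omega(\psi(u),d)$ and integrate by parts along the columns, on which $d$ is constant. This yields
\begin{equation}\label{weight}
\frac1{\e^2}\int_{\{d>d_*\}}\omega(\psi(u),d)\,W\le CY_0+\frac C\e\int_{\{d>d_*\}}\int_0^\sigma\omega(r,d)\,dr\,dx .
\end{equation}

\smallskip
\emph{Step 3: removal of the leading term.} We prove that, for suitable $\delta$ and $K$,
\begin{equation}\label{decouple}
E_\e(u)-\frac{F_0}\e\ge\int_\Om\bu+\frac12Y_0-C .
\end{equation}

Consider first the normal segment of length $d_*$ at $\hat x\in\pa\Om$. Let $z(\hat x)$ be $\e$ times the integral of $\ex$ over it, so that $\int_{\pa\Om}z\le C\e Y_0$. Along the segment,
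\begin{equation}\label{vertical}
\pa_\nu[D(\hat x,u)]=\e e_\e(u)-\e\ex\ge W/\e-\e\ex .
\end{equation}
Since $D$ is bounded, the part where $\Phi(u)>\delta/2$ has length at most $C_\delta\e(1+z)$. Also, while $u$ stays in $U_\pm$, the function $\p_\pm(u)=\ta_\pm-D$ can increase by at most $z$. Hence, for $K\ge K_0(\delta)$,
\begin{equation}\label{exit}
z(\hat x)<\delta/2\quad\Longrightarrow\quad\Phi(u)\le\delta\ \text{ for }K\e\le d\le d_* .
\end{equation}
On the other segments $1+z\le C_\delta z$. So the set on the right of \eqref{dstar} has area at most $C_\delta\e^2Y_0$ below the level $d_*$. Above that level its area is at most $C_\delta\e^2(Y_0+K)$, by \eqref{weight} with $\omega$ the indicator of $\{\delta<r<\sigma-\delta,\ d<2K\e\}$. Therefore
\begin{equation}\label{jump}
\e^{-1}\h\{d=d_*,\ \Phi(u)>\delta\}\le C_\delta(1+Y_0/K).
\end{equation}

Now $E_\e(u)=\int\ex+\e^{-1}\int G\cdot\pa_\eta u$. The integral of $G\cdot\pa_\eta u$ over $\{d<d_*\}$ is $\int_{\{d=d_*\}}D(\hat x,u)+O(d_*)$. On $\{d>d_*\}$ we use the Lipschitz field
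\[
T=\sigma\chi_\ell(u)\,\xi-\min(\Phi(u),\ell)\,\nu ,
\]
which satisfies
\[
G\cdot\pa_\eta u=\dv T-\sigma\chi_\ell(u)\dv\xi+O(\Phi(u))+O\big(\ell|\nabla\psi(u)|+|\nabla\ell|\big)\mathbf 1_{\{\Phi(u)>\ell\}} .
\]
Write $\chi=\chi_\delta(u)$. We have $|\chi_\ell(u)-\chi|\le C\Phi(u)$, and $\e^{-1}\int\Phi(u)\le C\e E_\e(u)\le C$. At the points of $\{d=d_*\}$ where $\Phi(u)\le\delta$, Lemma \ref{cal} gives
\[
D-T\cdot\nu=\ta_-(\hat x)+f(\hat x)\chi+O(d_*)\ge(\ta_-+f\chi_*)(\hat x)-Cd_* .
\]
At the remaining points this quantity is bounded. Using \eqref{F0cal} and \eqref{jump}, we obtain
\begin{equation}\label{raw}
E_\e(u)-\frac{F_0}\e\ge\int\ex-C_\delta\Big(K+\frac{Y_0}K\Big)-CI_1-CI_2,
\end{equation}
where, with $O=\{d>d_*\}\setminus\{|t|\le\tau\}$,
\[
I_1=\frac1\e\int_O|\chi-\chi_*|,\qquad I_2=\frac1\e\int_{\{d>d_*,\,\Phi(u)>\ell\}}\big(\ell|\nabla\psi(u)|+|\nabla\ell|\big).
\]

By \eqref{slack}, $\int_O|\nabla\chi|\le C\e Y_0$. The components of $O$ are uniformly Lipschitz, and the area of $\{\chi\ne\chi_*\}$ tends to zero because $\D(u)\to0$. The Sobolev--Poincar\'e and trace inequalities therefore give
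\begin{equation}\label{outside}
I_1\le o(1)Y_0,\qquad \int_{\pa O}|\chi-\chi_*|\,d\h\le C\e Y_0 .
\end{equation}
For $I_2$ we take $\omega=(\ell/\min(r,\sigma-r))^{1/2}$ on $\ell<r<\sigma-\ell$, so that $\int\omega\,dr\le C\sqrt\ell$. Since $\min(\psi,\sigma-\psi)\le CW$, we have $\ell W+\sqrt\delta\,\ell\le C\sqrt\delta\,\omega W$ on the domain of $I_2$. By \eqref{slack} and \eqref{weight},
\[
I_2\le C\sqrt\delta\,\Big(Y_0+\frac1\e\int_{\{d>d_*\}}\sqrt\ell\Big)\le C\sqrt\delta\,Y_0+C_\delta .
\]
We fix $\delta$ small and then $K$ large. Now \eqref{raw} gives \eqref{decouple} for small $\e$.

Together with the upper bound, \eqref{decouple} shows that $\int\ex\le C\log\frac1\e$. We also record that for every disc of radius $r\in[\e,1]$,
\begin{equation}\label{local}
\int_{B_r\cap\Om}W(u)\le C\e r+C\e^2Y_0 .
\end{equation}
Indeed, the sets $\{d<d_*\}$ and $\{\Phi(u)\le\ell\}$ contribute $O(\e r)$. On the rest, we multiply \eqref{star} by a cutoff at scale $r$ and integrate by parts along the columns.

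\smallskip
\emph{Step 4: the position of the wall.} We consider the columns $d_*\le s\le L-d_*$, $|t|\le\tau$. Let $\T_s=\{t:\Phi(u(s,t))>\delta\}$, and define
\[
h(s)=\int_{-\tau}^\tau(1-\chi)\,dt-\tau,\qquad y(s)=\e\int_{-\tau}^\tau\y\,dt+\chi(s,-\tau)+1-\chi(s,\tau).
\]
By \eqref{outside}, $\int y\,ds\le C\e Y_0$. For $t_1<t_2$, inequality \eqref{star} gives
\begin{equation}\label{mono}
\chi(s,t_2)-\chi(s,t_1)\ge\frac c\e\,|\T_s\cap(t_1,t_2)|-Cy(s).
\end{equation}
In particular, $|\T_s|\le C\e(1+y(s))$.

We call a column \emph{good} if $y(s)$ is below a small constant. On a good column, let $t_-$ be the first point where $\p_-(u)=\delta_0$, and let $t_+$ be the last point where $\p_+(u)=\delta_0$. Then $\p_-(u)\le\delta_0$ before $t_-$ and $\p_+(u)\le\delta_0$ after $t_+$. By \eqref{mono}, $[t_-,t_+]\subset\T_s$. So $\chi$ differs from the indicator of $\{t>t_-\}$ only on $\T_s$, and $|h-t_\pm|\le C\e$. The other columns satisfy
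\begin{equation}\label{badcol}
\int_{\text{not good}}(1+y)\,ds\le C\e Y_0 .
\end{equation}

Since $\xi\cdot\pa_s=O(|t|)$, the bounds \eqref{basic} and \eqref{slack} give $|\pa_s\chi|\le C\sqrt{\y}$ on $\T_s$. Hence
\begin{equation}\label{hprime}
|h'|\le C\sqrt{y(1+y)} .
\end{equation}
Some column has $y\le C\e Y_0$, and it is good. On it, $\int_{t_-}^{t_+}t^2dt\le C\e^2Y_0$ by \eqref{slack}, while $t_+-t_-\ge c\e$ by \eqref{lip}. Thus $h^2\le C\e(1+Y_0)$ on this column, and by \eqref{hprime} on all columns.

Let $\bar h$ be the piecewise linear interpolant of $h$ on a uniform mesh of size comparable to $\e$. On a mesh interval $I$ we have $|\bar h'|+\e^{-1}|h-\bar h|\le C(\sqrt{Y_I}+Y_I)$, where $Y_I=\e^{-1}\int_Iy$ and $\sum_IY_I\le CY_0$. Consequently
\begin{equation}\label{hbar}
|\bar h'|+\e^{-1}|h-\bar h|\le C(1+Y_0),\qquad \|\bar h\|_\infty^2+\int|\bar h'|^2\le C\e(1+Y_0)^2 .
\end{equation}
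Let $S$ be the strip $\{|t-\bar h(s)|\le w\}$, where $w=C\e(1+Y_0)$ is so large that $S$ contains $[t_-,t_+]$ on every good column. Put
\[
Y=Y_0+\int_S\bu\le C\log\frac1\e .
\]
From now on, $a\lesssim b$ means that $a\le C(1+Y)^pb$ with $C$ and $p$ independent of $\e$.

\smallskip
\emph{Step 5: a map into the wells.} Choose a smooth vector field whose scalar product with $\nu$ is $1$ near $\pa\Om$ and which is parallel to $\pa_s$ in the tube. Its flow at time $d_*$ maps $\overline\Om_\pm$ onto $\overline\Om_\pm\cap\{d\ge d_*\}$. Let $\Psi$ be this map followed, on $\overline\Om_\pm$, by the shear
\[
(s,t)\mapsto\big(s,\ t+(\bar h(s)\pm w)\,\zeta(2t)\big).
\]
Then $\Psi$ maps $\Om_-\cup\Om_+$ bijectively onto $\{d>d_*\}\setminus S$, and it has two traces on $\Gamma$. Its Jacobian does not involve $\bar h'$ and equals $1+O(\e^{1/3})$. Since $\int\bu\le C\log\frac1\e$, inequality \eqref{decouple} becomes
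\begin{equation}\label{decouple2}
E_\e(u)-\frac{F_0}\e\ge\int_\Om b+\frac12Y-C,\qquad b:=\bu\circ\Psi .
\end{equation}
By \eqref{hbar}, $|\Psi-\mathrm{id}|^2\lesssim\e$ and $|\nabla\Psi|\lesssim1$.

On $\overline\Om_\pm$ we define $v_\pm=\pi_\pm(u\circ\Psi)$ wherever $u\circ\Psi\in U_\pm$. Let $\q=\Phi(u\circ\Psi)+|\nabla\Psi-I|^2$. From \eqref{proj}, \eqref{local} and \eqref{hbar},
\begin{equation}\label{dv}
|\nabla v|\le(1+C\sqrt{\q})\sqrt{2b},\qquad \int_{B_r\cap\Om}\q\lesssim\e r\quad(\e\le r\le1).
\end{equation}
We measure the failure of \eqref{constraints} by $\mu=\dist((v_-,v_+),M)$ on $\Gamma$ and $\mu=|v_\pm-g_\pm|$ on $\pa\Om$, at the points where these are defined. Taking the same $\kappa$ in \eqref{H2} and \eqref{H3}, we claim that
\begin{equation}\label{mu}
\int_{\Gamma\cup\pa\Om}\mu^\kappa\,d\h\lesssim\e .
\end{equation}

On $\Gamma$ it suffices by \eqref{badcol} to consider a good column. Let $z$ be $\e$ times the integral of $\ex$ over its part in $S$, so that $\int z\,ds\le C\e Y$. On $[t_-,t_+]$ we have $\eta=\xi$ and, with $a=\xi\cdot\pa_t\ge c$,
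\[
\sqrt{2W}\,|\pa_tu|-\pa_t\psi(u)\le\frac{\e}{2a}|R\,\pa_t|^2+\frac a\e\Big(W-\frac12|G|^2\Big)\le C\e\,\ex .
\]
So the right side of \eqref{H2} is at most $Cz$ for $p=u(t_-)$ and $q=u(t_+)$. By \eqref{proj}, the variation of $\pi_\pm(u)$ between $t_\pm$ and the edge of $S$ is $\lesssim\sqrt z$. As $\mu$ is bounded and $\kappa\ge2$, we get $\mu^\kappa\lesssim z$.

For $x\in\pa\Om\cap\pa\Om_\pm$, the point $\Psi(x)$ is the end of the normal segment at a point $\hat x$ with $|\hat x-x|^2\lesssim\e$. It suffices to consider the case $z(\hat x)<\delta/2$. By \eqref{exit}, $u$ reaches the level $\p_\pm=\delta_0$ on this segment. Let $q$ be its first value on that level. By \eqref{vertical}, $d_W(g(\hat x),q)\le\alpha_\pm(\hat x)-\delta_0+z$, and afterwards $u$ stays in $U_\pm$. Now \eqref{H3} and \eqref{proj} give $\mu(x)^\kappa\lesssim z(\hat x)+\e$. This proves \eqref{mu}.

Fix a small $\mu_0>0$, and let $Z$ be the set of points where $v$ is undefined or $\mu\ge\mu_0$. We claim that
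\begin{equation}\label{cover}
Z\text{ and the contact points are covered by }n\lesssim1\text{ discs of radius }2\e .
\end{equation}
The set $\{d>d_*,\ \Phi(u)>\delta_0\}\setminus S$ does not meet the good columns. Its area is thus at most $C\e^2Y$, by \eqref{slack}, \eqref{mono} and \eqref{badcol}. Hence the function
\[
H=\min\big(\delta_0,(\p_\pm(u\circ\Psi)-\delta_0)_+\big)\quad\text{on }\Om_\pm
\]
satisfies $|\nabla H|\lesssim1/\e$ and $\int|\nabla H|\lesssim\e$. It vanishes outside a set of area $o(1)$, so $\int H^2\lesssim\e^2$ by the Sobolev--Poincar\'e inequality. If $v$ is undefined at a point, then $H\ge\delta_0/2$ within distance $c\e/(1+Y)$ of it. So the number of $\e$--separated points of this kind is $\lesssim1$. Away from them, the same argument applies to $\{\mu\ge\mu_0\}$, by \eqref{mu}. This proves \eqref{cover}.

\smallskip
\emph{Step 6: growing discs.} We use closed discs of three kinds. \emph{Free} discs do not meet $\Gamma$. \emph{Wall} discs are centered on $\Gamma$ and do not meet $\pa\Om$. \emph{Contact} discs are centered at a contact point. Let $\B$ be a finite disjoint family of such discs, each meeting $\Om$, whose interiors cover $Z$ and the contact points, and whose radii $r_B$ are below a small constant $r_0$. We claim that
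\begin{equation}\label{onescale}
\sum_{B\in\B}r_B\int_{\pa B\cap\Om}b\ \ge\ \Lambda-C\sum_{B\in\B}\mathrm{err}_B,
\end{equation}
where
\[
\mathrm{err}_B=r_B+\Big(\frac1{r_B}\int_{\pa B\cap\Om}\q\Big)^{1/2}+\sum_{\pa B\cap(\Gamma\cup\pa\Om)}\mu .
\]

Outside the discs, $v$ is continuous and $\mu<\mu_0$. We join its traces by shortest geodesics in $N_\pm$ to the nearest point of $M$ along $\Gamma$, and to $g_\pm$ along $\pa\Om$. These geodesics vary continuously and have length at most $C\mu$. Inserting them in thin collars gives maps which satisfy \eqref{constraints}. We extend these maps conically into each disc and obtain a configuration with one singular point per disc. For a free disc meeting $\pa\Om$, the loop is first closed by $g_\pm$ along $B\cap\pa\Om$, which adds length $O(r_B)$.

In this configuration, each path of a link comes from an arc $\mathcal A$ of some $\pa B$. Let $\theta\in\{2\pi,\pi,\theta_\pm\}$ be the length of its parameter interval. Then $\h(\mathcal A)\le\theta r_B(1+Cr_B)$, and by \eqref{dv} the Euclidean length of the path is at most
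\[
\Big(2\h(\mathcal A)\int_{\mathcal A}b\Big)^{1/2}+C\Big(\int_{\mathcal A}\q\int_{\mathcal A}b\Big)^{1/2}+C\,\mathrm{err}_B .
\]
At constant speed, its energy is the square of its length divided by $2\theta$. Let $X$ be the left side of \eqref{onescale}; we may assume $X\le\Lambda$. The definition of $\Lambda$ and Minkowski's inequality give $\sqrt\Lambda\le\sqrt X+C\sum\mathrm{err}_B$, and \eqref{onescale} follows.

We now enlarge the discs of \eqref{cover} to a radius $\rho>2\e$ and label them as free. We give free, wall and contact discs the weights $C_0^2$, $C_0$ and $1$, where $C_0\ge2$ is large in terms of the geometry. We apply the following operations as long as possible.
\begin{enumerate}[(a)]
\item A free disc of radius $r$ meeting $\Gamma$ is replaced by a wall disc of radius $2r$.
\item A wall disc of radius $r$ meeting $\pa\Om$ is replaced by a contact disc of radius $C_0r$.
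\item Two discs of the same kind which meet are replaced by the smallest disc containing both.
\item If discs of different kinds meet, the one of smaller weight absorbs the other. Its center is kept, and its radius grows by the diameter of the other.
\end{enumerate}
The new disc is always chosen to contain the old ones. No operation increases the weighted sum of the radii, and only finitely many operations can occur. We then dilate all discs about their centers by a common factor until an operation applies again, and so on. This produces families $\B(\lambda)$, for $1\le\lambda\le\lambda_*=r_0/(C_0^2n\rho)$, with
\[
r_B\ge\rho\lambda,\qquad \sum_Br_B\le C_0^2n\rho\lambda .
\]
The annuli swept out are disjoint, and $dr_B=r_B\,d\lambda/\lambda$ between operations.

The annuli swept out between $\lambda$ and $2\lambda$ lie in the discs of $\B(2\lambda)$. By the coarea formula, \eqref{dv} and \eqref{mu},
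\[
\int_\lambda^{2\lambda}\sum_Br_B\int_{\pa B\cap\Om}\q\ \frac{d\lambda'}{\lambda'}\lesssim\e\rho\lambda,\qquad
\int_\lambda^{2\lambda}\sum_Br_B\sum_{\pa B\cap(\Gamma\cup\pa\Om)}\mu^\kappa\ \frac{d\lambda'}{\lambda'}\lesssim\e .
\]
There are at most $n\lesssim1$ discs. By H\"older's inequality, the last two terms of $\mathrm{err}_B$ contribute $\lesssim(\e/\rho\lambda)^{1/\kappa}$ on this dyadic interval. The terms $r_B$ contribute at most $r_0$ in total. We choose $\rho=3\e(1+Y)^p$ with a large fixed $p$, so that the sum of all errors is bounded. Integrating \eqref{onescale} gives
\begin{equation}\label{balls}
\int_{\Om\cap\bigcup\B(\lambda)}b\ge\Lambda\log\lambda-C,\qquad1\le\lambda\le\lambda_* .
\end{equation}
Since $\log\lambda_*\ge\log\frac1\e-C\log(2+Y)$, we conclude from \eqref{decouple2} that
\begin{equation}\label{final}
E_\e(u)-\frac{F_0}\e\ge\Lambda\log\frac1\e+\frac12Y-C\log(2+Y)\ge\Lambda\log\frac1\e+\frac14Y-C .
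\end{equation}
This completes the proof.
\end{proof}

\section{Convergence of Minimizers of $E_\e$}\label{conv}

The term $Y/4$ left over in \eqref{final} yields the precise form of Theorem \ref{Bv}.

\begin{theorem}\label{compact}
Assume \textup{(H1)--(H4)}, and let $u_\e$ be almost minimizing. Along a subsequence, $u_\e\to v_*$ in $L^2(\Om)$, and there is a finite set $A$ of points of $\Om$ and contact points with the following properties.
\begin{enumerate}[(i)]
\item $v_*\in H^1_{\rm loc}(\overline\Om_\pm\setminus A;N_\pm)$, and its traces satisfy \eqref{constraints}.
\item For $a\in A$, the cost of the link defined by $v_*$ on $\pa B_r(a)$ is positive and is the same for almost all small $r$. These costs add up to $\Lambda$, and
\[
\frac12\int_{(\Om_-\cup\Om_+)\setminus\bigcup_{a\in A}B_r(a)}|\nabla v_*|^2=\Lambda\log\frac1r+O(1).
\]
\item $v_*$ is a smooth harmonic map on $\Om_\pm\setminus A$.
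\item If $W$ is invariant under a connected compact group $\mathcal G\subset SO(m)$, then for every $\mathsf A$ in its Lie algebra the current $\mathsf Av_*\cdot\nabla v_*$, computed in each phase, is integrable and divergence free in all of $\Om$.
\end{enumerate}
If $u_\e$ is minimizing, there are moreover a graph $\Gamma_\e=\{t=h_\e(s)\}$ with $\|h_\e\|_{H^1}\le C\sqrt\e$ and at most $C$ discs of radius $C\e$, such that outside these discs and a $C\e$--neighborhood of $\Gamma_\e\cup\pa\Om$, the map $u_\e$ lies in $U_-$ on one side of $\Gamma_\e$ and in $U_+$ on the other.
\end{theorem}

\begin{remark}
Suppose that $\mathcal G$ acts transitively on each component of $M$. Then \textup{(iv)} contains, in weak form, the natural transmission condition: $(\pa_\xi v_-,-\pa_\xi v_+)$ is normal to $M$ along $\Gamma$.
\end{remark}

\begin{proof}
We keep the notation of Section \ref{dev}. By \eqref{final} and the upper bound, $Y\le C$. The last assertion of the theorem now follows from \eqref{hbar} and \eqref{cover}. The discs of $\B(\lambda)$ have radii comparable to $\e\lambda$. By \eqref{decouple2} and \eqref{balls},
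\begin{equation}\label{out}
\int_{\Om\setminus\bigcup\B(\lambda)}b\le\Lambda\log\frac1{\e\lambda}+C .
\end{equation}
Along a subsequence, the centers in \eqref{cover} converge to a finite set $A'\subset\overline\Om$. By \eqref{dv} and \eqref{out}, we may assume that $v\rightharpoonup v_*$ in $H^1_{\rm loc}(\overline\Om_\pm\setminus A')$. The limit satisfies \eqref{constraints}, by \eqref{mu}. Since $\Phi(u)\to0$ in $L^1$, and $\Psi\to\mathrm{id}$ uniformly with Jacobian tending to $1$, also $u\to v_*$ in $L^2$. The function $\q$ is bounded and tends to zero in $L^1$, so lower semicontinuity gives
\begin{equation}\label{up}
\frac12\int_{(\Om_-\cup\Om_+)\setminus\bigcup_{a\in A'}B_r(a)}|\nabla v_*|^2\le\Lambda\log\frac1r+C .
\end{equation}

For almost every pair of small radii, Fatou's lemma gives a subsequence along which $v\to v_*$ uniformly on the corresponding circles about all $a\in A'$. The links of $v_*$ on these circles are then homotopic to those of the configuration built in Step 6. Hence their costs $c_a$ do not depend on the radius, and $\sum c_a\ge\Lambda$. Put $I_a(r)=\frac r2\int_{\pa B_r(a)\cap\Om}|\nabla v_*|^2$. As in Step 6, $I_a(r)\ge c_a-Cr$. If $a\in\pa\Om$ is not a contact point, then even $I_a(r)\ge2c_a-Cr$, because the loop is traversed on an arc of angle $\pi+O(r)$ rather than $2\pi$. Comparing with \eqref{up}, we find that $c_a=0$ at such points, that $\sum c_a=\Lambda$, and that $\int_0(I_a-c_a)\,dr/r$ converges for every $a$. This proves (i) and (ii) with $A=\{a\in A':c_a>0\}$.

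Let $B$ be a disc with closure in $\Om_\pm\setminus A'$. On $B$ the threshold $\ell$ is exponentially small, so \eqref{slack} gives $e_\e(u)\le C\ex+o(1)$. Thus the energy of $u$ in $B$ is bounded. After shrinking $B$ slightly and passing to a subsequence, the energy on $\pa B$ is bounded too, and $u\to v_*$ uniformly there. Let $\tilde v\in H^1(B;N_\pm)$ have the same trace as $v_*$. We interpolate linearly from $u$ to $\pi_\pm(u)$ in an annulus of width $\e$, at cost $O(\e)$. We then interpolate from $\pi_\pm(u)$ to $v_*$ in an annulus of width $\varrho$ and project onto $N_\pm$, at cost $O(\varrho)+o(1)$. The rest of $B$ is filled with a rescaling of $\tilde v$. Using \eqref{almost} and letting $\varrho\to0$, we get
\[
\limsup_{\e\to0}\int_Be_\e(u)\le\frac12\int_B|\nabla\tilde v|^2 .
\]
So $v_*$ is locally energy minimizing in $\Om_\pm\setminus A'$, and hence smooth there. Taking $\tilde v=v_*$ shows that
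\begin{equation}\label{strong}
u\to v_*\ \text{ in }H^1_{\rm loc}(\Om_\pm\setminus A'),\qquad \e^{-2}W(u)\to0\ \text{ in }L^1_{\rm loc}(\Om_\pm\setminus A').
\end{equation}
Near the points of $\Om_\pm\cap A'\setminus A$ the energy of $v_*$ is finite, so they are removable \cite{su}. This proves (iii).

In the situation of (iv), the functions $\psi$, $\Phi$ and $D(x,\cdot)$ are $\mathcal G$--invariant. Their derivatives along $u$ are therefore controlled by the component of $\nabla u$ normal to the orbit, and in Step 2 we may choose $G$ normal to the orbit of $u$. Then $J=\mathsf Au\cdot\nabla u=\mathsf Au\cdot R$ satisfies $|J|\le C\sqrt{\ex}$. We apply \eqref{out} for dyadic values of $\lambda$, and \eqref{lip} on the initial discs. Since $Y\le C$, this shows that $J$ is bounded in $L^{3/2}(\Om)$. By \eqref{strong},
\begin{equation}\label{current}
J\rightharpoonup J_*=\mathsf Av_*\cdot\nabla v_*\quad\text{in }L^{3/2}(\Om).
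\end{equation}
For smooth $\phi$ vanishing on $\pa\Om$, the map $e^{\phi\mathsf A}u$ is a competitor in \eqref{almost}, and
\begin{equation}\label{gauge}
E_\e(e^{\phi\mathsf A}u)-E_\e(u)=\int_\Om\Big(\nabla\phi\cdot J+\frac12|\nabla\phi|^2|\mathsf Au|^2\Big).
\end{equation}
We pass to the limit and then replace $\phi$ by small multiples of either sign. This gives $\int\nabla\phi\cdot J_*=0$.
\end{proof}

\section{Defects in Nematic Films}\label{films}

We now return to the model of \cite[Section 6]{novack}. The order parameter $Q$ is a symmetric traceless $3\times3$ matrix, $\Om$ is smooth and simply connected, and
\[
F_\e(Q)=\int_{\Om\times(0,1)}\Big(\e|\nabla_xQ|^2+\frac{|\pa_zQ|^2}{\e^3}+\frac{f_{LdG}(Q)}\e\Big)+\frac1\e\int_{\Om\times\{0,1\}}f_s(Q).
\]
Here $f_s=\gamma|(I-\hat z\otimes\hat z)Q\hat z|^2$ with $\gamma>0$, and
\[
f_{LdG}=a\operatorname{tr}Q^2+\tfrac{2b}3\operatorname{tr}Q^3+\tfrac c2(\operatorname{tr}Q^2)^2+\text{const},\qquad b<0<c .
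\]
We assume that $f_{LdG}$ has minimum $0$, attained exactly at the matrices $s_\star(m\otimes m-I/3)$, $m\in\mathbb S^2$, with $s_\star>0$. The potential $W=\frac12f_{LdG}+f_s$ then satisfies (H1); see \cite[Section 6]{novack}. Its wells are the point $N_-$, given by $m=\hat z$, and the circle $N_+$ of matrices $Q_\theta$, given by $m=(\cos\theta,\sin\theta,0)$. We identify $Q_\theta$ with $e^{2i\theta}\in\mathbb S^1$, so that $|\nabla Q_\theta|^2=\frac12s_\star^2|\nabla e^{2i\theta}|^2$.

On the lateral boundary we prescribe $g=s_0(n\otimes n-I/3)$, where $0<s_0\ne s_\star$ and $n$ is a smooth horizontal line field making $k$ half--turns. The potential is invariant under rotations about $\hat z$, so $\alpha_\pm$ are constant. We take $s_0>0$ because otherwise $\alpha_+=\alpha_-$, a case excluded in \cite[Section 6]{novack}.

\begin{theorem}\label{film}
\textup{(a)} Along a subsequence, minimizers $Q_\e$ of $F_\e$ converge in $L^2(\Om\times(0,1))$ to $Q_{\theta(x)}$, where $e^{2i\theta}$ is the canonical harmonic map of \cite{bbh} with boundary values given by $n$ and with $|k|$ singularities in $\Om$, each of degree $\operatorname{sgn}k$. The singularities minimize the renormalized energy of \cite{bbh}.

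\textup{(b)} Suppose that $\alpha_-<\alpha_++\sigma$, and that a single segment $\Gamma$ satisfies \textup{(H4)} and defines an isolated local minimizer of \eqref{F0}. Then the local minimizers of \cite[Theorem 1.2]{novack} satisfy $F_\e(Q_\e)=2F_0+O(\e)$ for every $k$. They converge in $L^2$ to $N_-$ on $\Om_-$ and to $Q_\theta$ on $\Om_+$, where $\theta\in H^1(\Om_+)$ is harmonic, equals the angle of $n$ on $\pa\Om\cap\pa\Om_+$, and has zero normal derivative on $\Gamma$.
\end{theorem}

\begin{proof}
\emph{Step 1: the hypotheses.} Rotating one minimal connection shows that $M=N_-\times N_+$ and that (H2) holds. In case (b), rotating one half--connection gives (H3) for $N_-$, since \eqref{H3} is empty for a point.

For $N_+$, put $\omega_0=g(x)/|g(x)|$. The function $\operatorname{tr}Q^3$ is maximal on the unit sphere at $\omega_0$, so $W(Q)\ge W(|Q|\omega_0)$. Hence the radial segment from $g(x)$ to $g_+(x)=s_\star(n\otimes n-I/3)$ is a shortest path to $N_-\cup N_+$. Consider a path $Q(t)$ from $g(x)$ to $N_-\cup N_+$ of length $\alpha_++z$, with $z$ small. Comparison with its radial projection shows that $c\le|Q|\le C$ and
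\[
\int\sqrt{2W(Q)}\,\big(|Q'|-\big||Q|'\big|\big)\le z .
\]
By the Cauchy--Schwarz inequality, every point $q$ reached before $\Phi$ drops below $\delta_0/2$ satisfies $\big|q-|q|\omega_0\big|\le C\sqrt z$. In particular the path first approaches $N_+$, and so $\alpha_->\alpha_+$.

Given $q$ with $\p_+(q)=\delta_0$, we apply this to a nearly shortest path from $g(x)$ to $q$, continued by the gradient flow. If $z$ is small, the path cannot enter $\{\Phi<\delta_0/2\}$ before $q$. Also $\p_+(|q|\omega_0)\le\delta_0$ and $\pi_+(|q|\omega_0)=g_+(x)$. This proves \eqref{H3} with $\kappa=2$.

\smallskip
\emph{Step 2: reduction to two dimensions.} For maps independent of $z$ we have $F_\e=2\e E_\e$. If $F_\e(Q)\le C$, then $\|\pa_zQ\|_{L^2}^2\le C\e^3$, and therefore $\int_{\Om\times(0,1)}f_s(Q)\le C\e$. Since $f_s$ is a nonnegative quadratic form,
\[
\Big|\int_{\Om\times\{0,1\}}f_s-2\int_{\Om\times(0,1)}f_s\Big|\le C\sqrt\e\,\|\pa_zQ\|_{L^2}\le\e^{-2}\|\pa_zQ\|_{L^2}^2+C\e^3 .
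\]
It follows that $\int_0^1E_\e(Q(\cdot,z))\,dz\le F_\e(Q)/2\e+C\e$. Choose a slice $u_\e$ of $Q_\e$ whose energy is at most the average. By \cite[Sections 3 and 4]{novack}, the phases of $Q_\e$ converge to the given partition in case (b), and to $\Om_+=\Om$ in case (a), since $\alpha_+<\alpha_-$. The oscillation of $\D(Q_\e(\cdot,z))$ in $z$ is at most $\int\sqrt{2W}|\pa_zQ_\e|=o(1)$. Thus $u_\e$ is almost minimizing, $F_\e(Q_\e)=2\e E_\e(u_\e)+o(\e)$, and $Q_\e-u_\e\to0$ in $L^2$. Theorems \ref{main} and \ref{compact} now apply.

\smallskip
\emph{Step 3: proof of \textup{(b)}.} There is no constraint on $\Gamma$, and $g_+$ is prescribed only on an arc. So it extends continuously to $\overline\Om_+$, and $\Lambda=0$. By Theorem \ref{compact}, $A=\emptyset$ and $v_*=Q_\theta$ with $\theta\in H^1(\Om_+)$. The current is a multiple of $\nabla\theta$ in $\Om_+$ and vanishes in $\Om_-$. Hence (iv) is the weak form of the stated boundary value problem. Its solution is unique, so the whole family converges.

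\smallskip
\emph{Step 4: proof of \textup{(a)}.} A singularity of $e^{2i\theta}$ of degree $d_j$ costs $\frac12\pi s_\star^2d_j^2$, so $\Lambda=\frac12\pi s_\star^2|k|$. By Theorem \ref{compact}(ii), $\sum d_j^2=|k|$, while $\sum d_j=k$. There are thus $|k|$ singularities $a_j\in\Om$, each of degree $\operatorname{sgn}k$. By (iv), the current of $e^{2i\theta}$ is divergence free in $\Om$. This characterizes the canonical harmonic map \cite[Chapter I]{bbh}.

Let $a_1',\dots,a'_{|k|}\in\Om$ be distinct, and let $v'$ be the corresponding canonical map. Choose a diffeomorphism $\Theta$ of $\Om$ with $\Theta(a_j')=a_j$, equal to the identity near $\pa\Om$ and to a translation near each point of $\Theta^{-1}(A'\cap\Om)$. Then $v'=e^{\phi\mathsf A}(v_*\circ\Theta)$, where $\mathsf A$ generates the rotations and $\phi$ is smooth and vanishes on $\pa\Om$. Consider the competitor $\tilde u=e^{\phi\mathsf A}(u\circ\Theta)$. Composition with $\Theta$ changes the energy only on a set where \eqref{strong} holds, and the effect of the rotation is given by \eqref{gauge} and \eqref{current}. Therefore
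\[
0\le\lim_{\e\to0}\big(E_\e(\tilde u)-E_\e(u)\big)=\frac12\lim_{r\to0}\Big(\int_{\Om\setminus\bigcup B_r(a_j')}|\nabla v'|^2-\int_{\Om\setminus\bigcup B_r(a_j)}|\nabla v_*|^2\Big).
\]
The right side is $\frac12s_\star^2$ times the difference of the renormalized energies of $(a_j')$ and $(a_j)$.
\end{proof}

\section{Vortices Bound to a Wall}\label{example}

In Theorem \ref{film}(b) the wall imposes no constraint, and the defects disappear into it. When the wall couples the two phases, it can trap them instead. For $(z,w)\in\mathbb C^2$, let
\[
W(z,w)=(|z|^2+|w|^2-1)^2+|z|^2|w|^2+(\operatorname{Im}\bar zw)^2 .
\]
The wells are the circles $N_+=\{|z|=1,\ w=0\}$ and $N_-=\{z=0,\ |w|=1\}$. Let $g=(e^{i\vartheta},e^{i\vartheta})$, where $e^{i\vartheta}:\pa\Om\to\mathbb S^1$ is smooth and has degree $k$. By symmetry $\alpha_+=\alpha_-$ is constant, so \eqref{F0} is the length of the wall up to constants. Let $\Om$ be a simply connected dumbbell, and let $\Gamma$ be the shortest segment across its neck, with $\pa\Om$ of negative curvature at both endpoints. Then (H4) holds, and $\Gamma$ is an isolated local minimizer \cite{ks}. So a minimizing family exists.

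\begin{prop}
In this example $\Lambda=\pi|k|/2$. Every limit $v_*$ has exactly $2|k|$ singularities, and all of them lie in the interior of $\Gamma$.
\end{prop}

For comparison, $|k|$ ordinary vortices in either phase would cost $\pi|k|$.

\begin{proof}
The map $(z,w)\mapsto(|z|,|w|)$ does not increase lengths, if the quadrant carries the potential $(a^2+b^2-1)^2+a^2b^2$. It preserves the length of paths with constant phases and $\operatorname{Im}\bar zw=0$. A shortest path in the quadrant between the wells, or from $(1,1)$ to a well, is also shortest for the even extension of the potential. It cannot touch an axis except at a well, since it would be tangent to that axis, which is a geodesic.

By compactness, a path whose length exceeds the minimum in \eqref{H2} or \eqref{H3} by a small amount $\varrho$ stays away from $\{zw=0\}$. As in Step 1 of the proof of Theorem \ref{film}, its two phases vary by $O(\sqrt\varrho)$. The last term of $W$ forces their difference to be within $O(\sqrt\varrho)$ of $\pi\mathbb Z$. On the set $\operatorname{Im}\bar zw=0$ the retractions are $\pi_+=(z/|z|,0)$ and $\pi_-=(0,w/|w|)$. Hence (H2) and (H3) hold with $\kappa=2$, with $g_+=(e^{i\vartheta},0)$ and $g_-=(0,e^{i\vartheta})$, and with
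\[
M=\{((0,w),(z,0)):\ |z|=1,\ w=\pm z\}.
\]

For a configuration, the map equal to $z^2$ in $\Om_+$ and to $w^2$ in $\Om_-$ is continuous across $\Gamma$. Its degrees $j_a$ at the singular points add up to $2k$. The cost at $a$ is $\pi j_a^2/4$ in the bulk and on the wall, and $\pi j_a^2/2$ at a contact point. In the bulk $j_a$ is even. The total cost is therefore at least $\pi|k|/2$, with equality exactly when there are $2|k|$ wall singularities with $j_a=\operatorname{sgn}k$ and no others. Such a configuration is obtained by taking square roots, in each of the simply connected sets $\Om_\pm$, of an $\mathbb S^1$--valued map with trace $e^{2i\vartheta}$ and $2|k|$ simple vortices on $\Gamma$. Theorem \ref{compact}(ii) completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{agmon}]
The function $\p_\pm$ is an Agmon distance, and we recall the classical argument; compare \cite{hs}. Consider the system $p'=q$, $q'=\nabla W(p)$. For $p_0\in N_\pm$, the equilibrium $(p_0,0)$ has a strong stable manifold. It depends smoothly on $p_0$, and its tangent space is the graph of $-(D^2W(p_0))^{1/2}$ over the normal space of $N_\pm$. The union of these manifolds is thus a graph over a tubular neighborhood of $N_\pm$.

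This graph is Lagrangian, because the flow preserves the symplectic form and carries its tangent vectors in the limit to tangent vectors of $N_\pm\times\{0\}$. So it is the graph of $-\nabla S$ for a smooth function $S$ vanishing on $N_\pm$. Conservation of energy gives $|\nabla S|^2=2W$. Also $D^2S=(D^2W)^{1/2}$ on $N_\pm$, so $S$ is comparable to $W$. For $p$ near $N_\pm$, every path from $p$ to $N_\pm$ has length at least $S(p)$, with equality for the flow line of $-\nabla S$. Hence $S=\p_\pm$.

The map $\pi_\pm$ sends a point to the base $p_0$ of its stable manifold. It is smooth and constant on flow lines. On $N_\pm$ its differential is the orthogonal projection onto the tangent space, which gives the bound on $\|D\pi_\pm\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cal}]
Choose Cartesian coordinates in which a given segment is $[0,l]\times\{0\}$, with $\Om_+$ above it, and put $f_0=\alpha_+-\alpha_--\sigma\nu_2$. Move the endpoints along $\pa\Om$ to the heights $y_1,y_2$. Let $\Gamma'$ be the new segment, $n'$ its upward normal, and $\chi'$ the new indicator. By the divergence theorem, the energy \eqref{F0} changes by
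\[
\sigma\int_{\Gamma'}(1-n_2')\,d\h+\int_{\pa\Om}f_0\,(\chi'-\chi_*)\,d\h .
\]
Criticality means that $f_0=0$ at the endpoints, which is Young's law. Write $f_0=-\sigma k_i|\nu_1|x_2+o(x_2)$ near the $i$--th endpoint. The Hessian is then
\[
\sigma\big((y_2-y_1)^2/l+k_1y_1^2+k_2y_2^2\big).
\]
By (H4), the numbers $1+k_1l$ and $1+k_2l$ are positive and their product exceeds $1$. So there is $w_1>0$ with $w_1<1+k_1l$ and $1/w_1<1+k_2l$. For the affine function $w$ with $w(0)=1$ and $w(l)=w_1$, the function $\beta=w'/w$ satisfies
\[
\beta(0)<k_1,\qquad-\beta(l)<k_2 .
\]
These inequalities persist if we perturb $w$ slightly so that $w''<0$, and then $\beta'+\beta^2=w''/w<0$. The field
\[
\xi_0=\big(-\beta(x_1)x_2,\ 1+\tfrac12\beta'(x_1)x_2^2\big)
\]
is divergence free, and $|\xi_0|^2=1+(\beta'+\beta^2)x_2^2+O(x_2^4)$. For this field, $f=f_0+\sigma\beta\nu_1x_2+O(x_2^2)$, which has the sign of $-x_2$ near both endpoints. Thus $\xi_0$ has all the required properties near the segment.

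Away from $\Gamma$ we use $\xi_1=\pm(1-c_0/\sigma)\nu$ in $\Om_\pm$, with any smooth extension of $\nu$ of norm at most $1$. It satisfies the boundary inequality because $|\ta_+-\ta_-|\le\sigma-c_0$. Both inequalities in the lemma are convex conditions on $\xi$, so we may join $\xi_0$ to $\xi_1$ by a cutoff equal to $1$ near $\Gamma$.
\end{proof}

\end{document}
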